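# Which black hole merger remnants can be thermodynamically stabilized?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic stability of merger remnants has so far been judged by the heat capacity at fixed angular momentum, which is positive for spins above the Davies point $a_*\simeq0.68$. A radiating remnant does not conserve its angular momentum. We let both mass and angular momentum evolve, and we allow arbitrary stationary axisymmetric incident radiation, thermal or not. Within the semiclassical rate equations we find an exact criterion. Some such environment holds a rotating black hole in a stable steady state, without walls or feedback, if and only if Hawking emission alone would decrease its area. Vacuum and blackbody radiation never do so. With Page's emission rates, the criterion is an upper limit on the spin, $a<a_S\simeq0.86$. The Davies condition is therefore neither necessary nor sufficient. For spins typical of observed remnants, we give an explicit stabilizing environment made of two weak electromagnetic beams.

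## I. Introduction

A black hole has an entropy and a temperature [1], so one can ask whether it returns to its original state after a small exchange with its surroundings. A Schwarzschild black hole in an infinite heat bath does not. The standard remedies confine the system in a finite box, in anti-de Sitter space, or in a cavity [2]. Rotation appears to offer another remedy. Davies [3] found that the Kerr heat capacity $C_J$ is positive when the spin $a=J/M^2$ satisfies

$$a>a_*=\sqrt{2\sqrt3-3}\simeq0.68. \tag{1.1}$$

Gravitational waves have brought such questions into contact with data, most directly through tests of the area law [4,5]. Wu, Wei and Zhu [6] applied Eq. (1.1) to 83 remnants in GWTC-3 and reported stability with probability 99.98%. Ruppeiner [7] later examined 169 remnants and found a mean spin of $0.6869\pm0.0135$. Of these remnants, 71 have central values below $a_*$, and 8 have error bars entirely below it.

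There is also a difficulty with the criterion itself. It holds $J$ fixed, although the quanta that carry heat also carry angular momentum. When both $M$ and $J$ can be exchanged, the entropy of a Kerr black hole fails to be concave at every spin [7,8]. This excludes a stable equilibrium with an infinite bath. It does not decide whether a stable steady state exists in some other environment.

In this paper we decide that question for every $0<a<1$. The obstruction comes from Page's observation [9] that a rapidly rotating hole gains area as it radiates. Our main result is that there is no other obstruction: whenever Hawking emission decreases the area, a fixed incident radiation field makes the hole stable, even if $C_J<0$. To our knowledge this has not been shown before.

## II. Thermodynamics of a Kerr black hole in an open reservoir

We set $G=c=\hbar=k_B=1$. The state is $x=(M,J)$, and $\nabla=(\partial_M,\partial_J)$. Define

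$$\sigma=\sqrt{1-a^2},\qquad \alpha=J/M,\qquad d=M\sigma,\qquad r_+=M+d.$$

Then

$$S=2\pi Mr_+,\qquad T=\frac{d}{4\pi Mr_+},\qquad \Omega=\frac{\alpha}{2Mr_+}, \tag{2.1}$$

and the first law gives $T\dot S=\dot M-\Omega\dot J$.

By a *reservoir* we mean a stationary axisymmetric state of photons and gravitons arriving from infinity, specified independently of the hole. Let $n\ge0$ be the mean occupation of an incident mode with frequency $\omega$ and azimuthal number $m$. The semiclassical rate equations are [1,9,10]

$$\dot x=\sum\int_0^\infty\frac{d\omega}{2\pi}\,(\omega,m)\,\Gamma\,(n-n_H),\qquad n_H=\frac1{e^{(\omega-m\Omega)/T}-1}. \tag{2.2}$$

The sum runs over species, helicity and the spheroidal labels $l,m$. The greybody factor $\Gamma$ has the sign of $\omega-m\Omega$, and negative values describe superradiance.

A *steady state* is a zero of the right-hand side of Eq. (2.2). It is *stable* if both eigenvalues of the Jacobian have negative real part. Equivalently, the trace is negative and the determinant is positive. As in Refs. [3,6,8], only thermodynamic variables are perturbed. The hole stays at the center of the reservoir, with its spin along the axis.

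In vacuum, $\dot x=-(P,N)$, with power $P=f(a)/M^2>0$ and torque $N=ag(a)/M$. Here $f$ and $g$ are Page's functions [9], which we take as usual to be continuously differentiable. The heat lost per unit time is

$$Q=P-\Omega N=\frac{q(a)}{M^2},\qquad q=f-\frac{1-\sigma}{2}\,g. \tag{2.3}$$

Thus $Q>0$ means that Hawking emission decreases the area.

Vacuum admits no steady state, because $P>0$. For a blackbody reservoir, $n=(e^{\omega/T_b}-1)^{-1}$, we have

$$\dot S-\frac{\dot M}{T_b}=\sum\int\frac{d\omega}{2\pi}\left(\frac{\omega-m\Omega}{T}-\frac{\omega}{T_b}\right)\Gamma\,(n-n_H). \tag{2.4}$$

For $\omega>m\Omega$ the integrand is nonnegative, since the Planck function is decreasing. For $\omega<m\Omega$ the bracket, $\Gamma$ and $n_H$ are all negative, so the integrand is strictly positive. This is the generalized second law [11]. It shows that a rotating hole has no steady state in a blackbody reservoir of any temperature.

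For a general reservoir,

$$T\dot S=-Q+\sum\int\frac{d\omega}{2\pi}\,(\omega-m\Omega)\,\Gamma n, \tag{2.5}$$

and every term in the sum is nonnegative. If $Q<0$, then $\dot S>0$. If $Q=0$, a steady state would require $\Gamma n=0$ in almost every mode, and then $\dot M=-P<0$. Hence:

*No reservoir supports a steady state at a spin for which $q(a)\le0$.*

## III. Response of the greybody factors

For the converse we need to know how photon absorption changes with $x$. The radial Teukolsky equation of spin weight $-1$ is [12]

$$R''=\left[\frac{\lambda+4i\omega r}{\Delta}-\frac{K^2+2i(r-M)K}{\Delta^2}\right]R, \tag{3.1}$$

where $\Delta=(r-M)^2-d^2$, $K=(r^2+\alpha^2)\omega-\alpha m$, and $\lambda$ is the separation constant. Put

$$y=\frac{\omega-m\Omega}{2\pi T}=\frac{K(r_+)}{d},\qquad \gamma=1+2iM\omega.$$

Normalize two solutions by $R_{\rm in}\sim\Delta\,(r-r_+)^{-iy/2}$ at the horizon and $R_{\rm up}\sim r^\gamma e^{i\omega r}$ at infinity. In terms of their Wronskian $W$, the flux formulas of Ref. [12] read

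$$\Gamma_{lm}=\frac{4d^3\,y(1+y^2)}{\omega\,|W|^2}. \tag{3.2}$$

For real $\omega\neq0$ and a real subextremal state, $W$ does not vanish [13].

We will estimate $W$ uniformly for $x$ in a small *complex* neighborhood of a real state. Since $W$ is analytic there, Cauchy's inequality then controls its gradient. Fix a large real radius $r_0$, and let $\mathcal C$ be the ray $r=r_0+te^{i\pi/4}$, $t\ge0$. The solution $R_{\rm up}$ decays along $\mathcal C$.

### A. Low frequency

For fixed $l,m$ and $\omega\to0$, the Starobinsky–Churilov formula [14] is

$$\Gamma_{lm}=2c_l^2\,(2\omega d)^{2l+1}\,y\prod_{j=1}^{l}\left(1+\frac{y^2}{j^2}\right)[1+o(1)],\qquad c_l=\frac{(l-1)!\,(l+1)!}{(2l)!\,(2l+1)!!}. \tag{3.3}$$

We need the gradient of the $o(1)$ term to vanish as well.

The solution $R_{\rm in}$ is jointly analytic in $x$ and $\omega$ near $\omega=0$. On $\mathcal C$, the coefficient in Eq. (3.1) is

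$$\frac{l(l+1)}{r^2}-\omega^2+\frac{2i\omega\gamma}{r}+O\!\left(|r|^{-3}+\omega|r|^{-2}\right).$$

Without the remainder, $R_{\rm up}$ is the Whittaker function $(-2i\omega)^{-\gamma}W_{\gamma,l+1/2}(-2i\omega r)$. Multiplied by $\omega^{l+1}$, this tends to a nonzero constant times $r^{-l}$.

Include the remainder by Volterra iteration. The Whittaker Green kernel, weighted by the size of this solution, is $O(\min\{|r|,\omega^{-1}\})$. Its product with the remainder is $O(|r|^{-2})$, uniformly in $x$ and $\omega$. By dominated convergence, $\omega^{l+1}R_{\rm up}$ and its derivative converge at $r_0$, uniformly in $x$.

Hence $\omega^{l+1}W$ converges together with its gradient. The limit is nonzero by Eqs. (3.2) and (3.3). We may therefore differentiate Eq. (3.3).

### B. High multipoles

Now fix $m$ and $\omega\ne m\Omega$, and let $\nu=l+\tfrac12\to\infty$. The spheroidal operator is a bounded perturbation of the spherical one, whose eigenvalue gaps grow like $2l$. So $\lambda=\nu^2+O(1)$, and $\lambda$ is analytic in $x$.

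Between the horizon and $r_0$, set $r=M+d\cosh\xi$ and $R=\Delta^{1/4}w$. Equation (3.1) becomes

$$w_{\xi\xi}=\left[\nu^2+\frac{\mu^2-1/4}{\xi^2}+O(1)\right]w,\qquad \mu=1-iy.$$

Since $\operatorname{Re}\mu>0$, the ingoing solution is the recessive one at $\xi=0$. Volterra comparison with $\sqrt\xi\,I_\mu(\nu\xi)$ has a weighted kernel of size $O(1/\nu)$. At $r_0=M+d\cosh\xi_0$ it gives

$$R_{\rm in}=e^{\nu\xi_0+O(\ln\nu)},\qquad \frac{R_{\rm in}'}{R_{\rm in}}=\frac{\nu}{\sqrt\Delta}[1+o(1)]. \tag{3.4}$$

On $\mathcal C$ the equation is $R''=[F+O(r^{-2})]R$, where

$$F=\frac{\nu^2}{\Delta}-\omega^2+\frac{2i\omega\gamma}{r}.$$

There $|F|$ is bounded above and below by constant multiples of $1+\nu^2/|r|^2$. The branch of $\sqrt F$ that tends to $-i\omega$ satisfies $\operatorname{Re}(e^{i\pi/4}\sqrt F)>0$. The Liouville–Green error bound [15] therefore applies along the whole ray. Since $F'/F=O(1/r)$ and $F''/F=O(1/r^2)$, the relative error is at most of order

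$$\int_{\mathcal C}\frac{|dr|}{|r|^2|F|^{1/2}}=O\!\left(\frac{\ln\nu}{\nu}\right).$$

At $r_0$ we obtain $R_{\rm up}'/R_{\rm up}=-\nu\Delta^{-1/2}[1+o(1)]$ and

$$\ln R_{\rm up}=\lim_{\rho\to\infty}\left[\int_{r_0}^{\rho}\sqrt F\,dr+i\omega\rho+\gamma\ln\rho\right]+O(\ln\nu). \tag{3.5}$$

To evaluate the limit, let $F_0=\nu^2/r^2-\omega^2$ and write

$$\sqrt F=\sqrt{F_0}+\nu\left(\Delta^{-1/2}-r^{-1}\right)+E.$$

For $|r|\le\nu$,

$$E=\frac{-\omega^2+O(1/r)}{\sqrt F+\nu/\sqrt\Delta}+\frac{\omega^2}{\sqrt{F_0}+\nu/r}=O(1/\nu),$$

because both denominators have size $\nu/|r|$ and they differ by $O(\nu/|r|^2)$. For $|r|\ge\nu$, direct expansion gives $E=-\gamma/r+O(\nu/|r|^2)$. Thus $\int_{r_0}^\rho E\,dr+\gamma\ln\rho=O(\ln\nu)$.

The remaining integrals are elementary:

$$\lim_{\rho\to\infty}\left[\int_{r_0}^\rho\sqrt{F_0}\,dr+i\omega\rho\right]=\nu\ln\frac{2i\nu}{e\omega r_0}+O(1/\nu),$$

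$$\int_{r_0}^\infty\left(\Delta^{-1/2}-r^{-1}\right)dr=\ln\frac{2r_0}{d}-\xi_0.$$

Combining these with Eq. (3.4), the dependence on $r_0$ and $\xi_0$ cancels at leading order:

$$\ln W=\nu\ln\frac{4i\nu}{e\omega d}+O(\ln\nu).$$

This estimate is uniform in the complex neighborhood. Equation (3.2) and Cauchy's inequality now give

$$\ln|\Gamma_{lm}|=2\nu\ln\frac{e\omega d}{4\nu}+O(\ln\nu),\qquad \nabla\ln|\Gamma_{lm}|=2l\,\nabla\ln d+O(\ln l). \tag{3.6}$$

## IV. Construction of stable steady states

A *beam* is a constant flux $I>0$ of photons with given $\omega$, $m$ and angular profile $\chi$. We populate the two helicities equally, with mirror-image profiles, and we superpose different beams incoherently. A beam adds $I(\omega,m)\mathcal A(x)$ to $\dot x$, where

$$\mathcal A(x)=\sum_l\Gamma_{lm}(x)\,\big|\langle Z_{lm}(\alpha\omega),\chi\rangle\big|^2 \tag{4.1}$$

and $Z_{lm}$ are the normalized spheroidal harmonics. By Eq. (3.6), this series may be differentiated term by term.

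The profile $\chi$ stays fixed when the hole changes. Let $x_0$ be the state to be stabilized. An *$(l,m)$ beam* is one with $\chi=Z_{lm}$ at $x_0$. For such a beam,

$$\mathcal A=\Gamma_{lm}+O(|x-x_0|^2).$$

If it contributes the row vector $X$ to $\dot x$ at $x_0$, it therefore contributes the matrix $X^{\mathsf T}\nabla\ln|\Gamma_{lm}|$ to the Jacobian.

### A. The general criterion

Assume $Q>0$ at $x_0$. We first balance the Hawking losses. We then add beams that exchange very little with the hole but respond strongly to changes in $x$.

*Balancing the losses.* Take two $(1,1)$ beams with frequencies $\Omega\pm\delta$, where $0<\delta<\Omega$ and $\delta|N|<Q$. The first is absorbed and the second is amplified. They contribute $u_+(\Omega+\delta,1)$ and $-u_-(\Omega-\delta,1)$, where $u_\pm>0$ can be chosen freely. The choice

$$u_\pm=\tfrac12\left(Q/\delta\pm N\right)>0 \tag{4.2}$$

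makes their sum equal to $(P,N)$, so $x_0$ is a steady state. Call its Jacobian $\mathcal J_0$. We need no information about $\mathcal J_0$.

*Controlling the mass.* Add an $(l,1)$ beam of frequency $\Omega/2$. It is superradiant, so for any $\kappa>0$ its intensity can be chosen to contribute $-\frac{\kappa}{2l}(\Omega/2,1)$. As $l\to\infty$ this vector tends to zero. By Eq. (3.6), its Jacobian tends to

$$-\kappa\,(\Omega/2,1)^{\mathsf T}\,\nabla\ln d. \tag{4.3}$$

*Controlling the angular momentum.* Add an $(L,L)$ beam of very low frequency, with torque $-\kappa\beta/(2L)$ for some $\beta>0$. As $\omega\to0$ we have $y\to-L\alpha/d$. The dependence of Eq. (3.3) on $x$ then reduces to the factor

$$\alpha\prod_{j=1}^L\left(j^2d^2+L^2\alpha^2\right).$$

Its logarithmic gradient, divided by $2L$, is a Riemann sum up to a term of order $1/L$. Taking first $\omega\to0$ and then $L\to\infty$, the beam's contribution to $\dot x$ vanishes and its Jacobian tends to

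$$-\kappa\beta\,(0,1)^{\mathsf T}\nabla p,\qquad p=\frac12\int_0^1\ln\left(u^2d^2+\alpha^2\right)du. \tag{4.4}$$

Since $u^2d^2+\alpha^2=u^2M^2+(1-u^2)J^2/M^2$, we have $\partial_Jp>0$. Also,

$$\nabla p=\eta\,\nabla\ln d+(1-\eta)\nabla\ln\alpha,\qquad \eta=\int_0^1\frac{u^2d^2\,du}{u^2d^2+\alpha^2}<1,$$

where

$$\nabla\ln d=\left(\frac{1+a^2}{M\sigma^2},\,-\frac{a}{M^2\sigma^2}\right),\qquad \nabla\ln\alpha=\left(-\frac1M,\,\frac1{aM^2}\right).$$

*Stability.* Write the sum of the matrices (4.3) and (4.4) as $\kappa\mathcal B$. Then

$$\det\mathcal B=\frac{\beta\,\Omega\,(1-\eta)}{2a\sigma^2M^3}>0,\qquad \operatorname{tr}\mathcal B=-\left(\frac\Omega2\partial_M+\partial_J\right)\ln d-\beta\,\partial_Jp. \tag{4.5}$$

Choose $\beta$ so large that the trace is negative. Both eigenvalues of $\mathcal B$ then have negative real part. Next choose $\kappa$ so large that the same holds for $\mathcal J_0+\kappa\mathcal B$.

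Finally, take $l$ and $L$ large but finite, and the last frequency small but nonzero. The two added beams upset the balance by an arbitrarily small vector. Since $(\Omega\pm\delta,1)$ are linearly independent, an arbitrarily small change in $u_\pm$ restores the balance exactly and keeps $u_\pm>0$. The full Jacobian is then arbitrarily close to $\mathcal J_0+\kappa\mathcal B$, so $x_0$ is stable. By continuity, the beams may also be given small nonzero bandwidths.

Together with Sec. II, this proves our main result:

*For $0<a<1$, a Kerr black hole is a stable steady state of Eq. (2.2) for some reservoir if and only if*

$$f(a)>\frac{1-\sqrt{1-a^2}}{2}\,g(a). \tag{4.6}$$

*When Eq. (4.6) holds, four photon beams suffice. When it fails, no reservoir gives a steady state, stable or unstable.*

The required occupation numbers, as functions of $M\omega$, depend on $a$ but not on $M$. Their back-reaction therefore vanishes in the semiclassical limit $M/M_{\rm Pl}\to\infty$. They can nevertheless be very large, and we have not bounded them. For a remnant of given mass it is useful to have a second construction with only low multipoles.

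### B. An explicit reservoir of two beams

Assume $Q>0$ and $N>0$ at $x_0$. The first beam is a $(1,1)$ beam of frequency $\omega_1=\Omega(x_0)+\delta$, supplying the torque $N$. It locks the horizon angular velocity near $\omega_1$, as happens in superradiant clouds [16]. The second beam has $m=0$ and supplies the remaining power $H=Q-\delta N$. Then $x_0$ is a steady state.

By Eq. (3.2), the torque of the first beam has gradient $-(N/\delta)\nabla\Omega+O(1)$ as $\delta\to0^+$. Equation (2.1) gives $\Omega\,\partial_M\Omega+\partial_J\Omega=1/(4M^3)$, so

$$\operatorname{tr}\mathcal J=-\frac{N}{4M^3\delta}+O(1)<0.$$

The first beam drops out of the combination

$$\dot M-\omega_1\dot J=H-Q+(\omega_1-\Omega)N.$$

Using the gradient of this expression as the first row of the determinant, we find

$$\det\mathcal J=-\frac{NQ}{\delta}\,\partial_J\Omega\left(\frac{\partial}{\partial M}\ln\frac{\mathcal A}{Q}\right)_{\Omega}+O(1), \tag{4.7}$$

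where $\mathcal A$ belongs to the second beam and $\partial_J\Omega>0$.

Let $D$ denote $\partial/\partial\ln\alpha$ at fixed $\Omega$. From $2\Omega\alpha=1-\sigma$ and $2\Omega Mr_+=\alpha$ we get

$$D\ln M=\frac1{1+\sigma},\quad Da=\frac{a\sigma}{1+\sigma},\quad D\ln d=1+\frac1{1+\sigma}-\frac1\sigma,\quad D\ln(Mr_+)=1. \tag{4.8}$$

For small $\delta$, the state is therefore stable if

$$D\ln\mathcal A<D\ln Q. \tag{4.9}$$

We meet this condition by interference. The spheroidal harmonics change as the hole grows, and we choose $\chi$ so that its overlap with the most strongly absorbed harmonic decreases. Omitting the label $m=0$, take

$$\chi\propto Z_3-\epsilon Z_1,\qquad \epsilon=\sqrt{\Gamma_3/\Gamma_1},$$

with all quantities evaluated at $x_0$. Differentiating Eq. (4.1) and using $\langle Z_1,DZ_3\rangle=-\langle Z_3,DZ_1\rangle$ gives

$$D\ln\mathcal A=\frac12D\ln(\Gamma_1\Gamma_3)-\frac{1-\epsilon^2}{\epsilon}\,\langle Z_3,DZ_1\rangle. \tag{4.10}$$

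Let the frequency $\omega$ of this beam be small. For $m=0$, Eq. (3.3) gives $\Gamma_l\propto Mr_+d^{2l}$, with $c_1=1/3$ and $c_3=1/1575$. Hence

$$\frac12D\ln(\Gamma_1\Gamma_3)\to1+4D\ln d,\qquad \epsilon=\frac{4(\omega d)^2}{525}[1+o(1)].$$

It remains to compute the overlap. With $c=\alpha\omega$ and $z=\cos\theta$, the angular operator is $\mathcal H=\mathcal H_0-2cz-c^2z^2$. The eigenfunctions $Y_l$ of $\mathcal H_0$ have eigenvalues $l(l+1)$. For $m=0$, the operator $z$ connects only neighboring values of $l$, with $z_{12}=1/\sqrt5$ and $z_{23}=\sqrt{8/35}$. First-order perturbation theory gives

$$Z_1=Y_1+\frac c2z_{12}Y_2+O(c^2),\qquad Z_3=Y_3-\frac c3z_{23}Y_2+O(c)Y_4+O(c^2).$$

It follows that

$$\langle Z_3,(\partial_c\mathcal H)Z_1\rangle=\left[-2\left(\tfrac12-\tfrac13\right)-2\right]c\,z_{12}z_{23}+O(c^2).$$

Divide by the eigenvalue difference $2-12$ and use $D=c\,\partial_c$. This yields

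$$\langle Z_3,DZ_1\rangle=\frac{\sqrt{14}}{75}\,c^2+O(c^3).$$

The powers of $\omega$ cancel in Eq. (4.10), leaving

$$\lim_{\omega\to0}D\ln\mathcal A=1+4D\ln d-\frac{7\sqrt{14}}4\,\frac{a^2}{\sigma^2}.$$

Substituting this and Eq. (4.8) into Eq. (4.9), with $Q=q/M^2$, we conclude:

*Let $q>0$ and $g>0$. For small enough $\omega$ and then small enough $\delta$, the two beams stabilize the hole provided that*

$$\frac{q'}{q}>-h(a),\qquad h(a)=\frac{1+\sigma}{a\sigma}\left[\frac{7\sqrt{14}}4\frac{a^2}{\sigma^2}+\frac4\sigma-\frac6{1+\sigma}-5\right]. \tag{4.11}$$

## V. Analysis of the final spins

No numerical input has been used so far. To locate the threshold we use Page's published rates [9]. We sum over photons and gravitons, since a stellar-mass hole is too cold to emit the known massive particles. The last row below follows from Eq. (2.3).

| $a$ | 0.1 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 0.96 |
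|---|---|---|---|---|---|---|---|
| $10^4f$ | 0.405 | 1.76 | 3.17 | 6.36 | 15.05 | 48.6 | 143.6 |
| $10^4g$ | 6.06 | 14.1 | 21.2 | 35.7 | 69.9 | 180.8 | 445 |
| $10^4q$ | 0.39 | 0.82 | 1.05 | 1.26 | 1.07 | −2.4 | −17 |

The tabulated $q$ changes sign once, between $0.8$ and $0.9$. By interpolation, Eq. (4.6) becomes

$$a<a_S\simeq0.86. \tag{5.1}$$

The value and uniqueness of $a_S$ rest on these numerical rates. Holes with $0<a<a_*$ can be stabilized although $C_J<0$. Holes with $a>a_S$ have no steady state although $C_J>0$.

The two-beam condition holds comfortably near the observed spins. We have $h=1.3,\ 9.3,\ 11.6,\ 19.6$ at $a=0.6,\ a_*,\ 0.7,\ 0.75$. The mean slopes of $\ln q$ on $[0.5,0.6]$, $[0.6,0.7]$ and $[0.7,0.8]$ are about $2.5$, $1.8$ and $-1.6$. To the accuracy of interpolating the table, Eq. (4.11) thus holds at least for $0.6\lesssim a\lesssim0.75$, on both sides of the Davies point.

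The fields involved are weak. As an order of magnitude, $a=0.7$ and $M\omega=0.05$ give $\Gamma_3\approx2\times10^{-15}$. For $M=60M_\odot$, the incident power $Q/(2\Gamma_3)$ is then about $10^{-69}c^5/G$.

A spin criterion must be applied to each remnant separately. The product of posteriors used in Ref. [6] describes a single spin shared by all events; see Ref. [17] for the general issue. For example, 83 identical Gaussian posteriors, each with only 65% of its weight above $a_*$, have a product with 99.98% of its weight there. The probability that all remnants exceed a threshold is at most the smallest individual probability.

The precisely measured remnant of GW250114 has $a_f=0.68\pm0.01$ [5], and that of GW150914 has $a_f=0.69^{+0.05}_{-0.04}$ [18]. Both 90% intervals contain $a_*$, so Eq. (1.1) classifies neither event. Both intervals lie below $a_S$ and within the range of the two-beam construction. The mean spin found in Ref. [7] lies there too. Faster remnants such as GW170729, with $a_f=0.81^{+0.07}_{-0.13}$ [18], remain undecided. We have not reanalyzed the posterior samples, and we quote no catalog-wide probability.

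*Conclusions*— Within the semiclassical rate equations for mass and angular momentum, we have determined exactly which rotating black holes can be stable in stationary incident radiation. None is stable in vacuum or in a blackbody reservoir. A suitable nonthermal reservoir stabilizes a hole if and only if its Hawking emission decreases its area. This replaces the lower bound $a>0.68$ by the upper bound $a\lesssim0.86$, which typical merger remnants satisfy with a wide margin. The stabilizing reservoirs are specially prepared, and we do not suggest that observed remnants sit in them. Mechanical stability against displacing or tilting the hole is a separate question that we have not addressed.
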